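\documentclass[12pt,reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,a4wide,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{A Sharp Gradient Comparison with Radial Solutions for Diffusive
Hamilton-Jacobi Equations of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider functions satisfying $\Delta_pu\le F(|Du|)$ in a bounded open set, with slope at least $\sigma$ at the boundary. Here $F$ is positive, continuous and nondecreasing, and its growth is arbitrary. We prove that, for every $k\le\sigma$, the set $\{|Du|<k\}$ has at least the measure of the corresponding set for the radial solution. This gives a new family of sharp inequalities for the logarithmic gradient of first Dirichlet and Robin eigenfunctions, whose last member is the Faber-Krahn inequality. The proof is of Alexandroff-Bakelman-Pucci type and uses neither rearrangements nor the isoperimetric inequality; it answers a question of Cabr\'e. We also show that Talenti's comparison of the solutions themselves does not extend to arbitrary growth. For the term $|Du|^q$ it fails for all $q>2$ when the coefficients are variable. For the Laplacian in nearly spherical domains it holds if $2<q<3$ and can fail if $q>3$.
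\end{abstract}

\noindent{\bf Key-words:} viscous Hamilton-Jacobi equations, ABP method, inf-convolution, Faber-Krahn inequality, Schwarz symmetrization, $p$-Laplacian.

\section{Introduction and Main Results}

Let $\Omega\subset\R^N$, $N\ge2$, be a nonempty bounded open set and let $1<p<\infty$. This article compares solutions of
\begin{equation}\label{ineq}
\Delta_pu:=\dv\left(|Du|^{p-2}Du\right)\le F(|Du|)\quad\hbox{in }\Omega
\end{equation}
with radial solutions of
\begin{equation}\label{rad}
\Delta_pU=F(|DU|)\quad\hbox{in }B_R=\{|x|<R\}.
\end{equation}

The usual tool for such a comparison is Schwarz symmetrization, following Talenti \cite{Ta}. It has been extended to first order terms of at most natural growth, that is, of order $|Du|^q$ with $q\le p$. See \cite{ALT,FM,HR} for Dirichlet problems and \cite{FGMP} for solutions which blow up at the boundary. Natural growth is needed there to control the first order term by the flux through the level sets of $u$.

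A second tool is the Alexandroff-Bakelman-Pucci (ABP) method, which consists in touching the graph of $u$ from below, applying the area formula on the contact set, and bounding a determinant by a trace. It needs no growth condition. However, the last step is sharp only for multiples of the identity matrix, and so the method gives the best constant only when $F$ is constant. Cabr\'e \cite{Ca2} applied it to $u=-\log\varphi$, with $\varphi$ a principal eigenfunction, and obtained $\lambda_1(\Omega)\ge c\,|\Omega|^{-2/N}$ with a non-optimal constant. He asked whether an ABP method can give the Faber-Krahn inequality with its best constant \cite[Open Problem 1]{Ca2}. We know of no earlier answer.

Our main result is a sharp ABP inequality for every nondecreasing $F$. The boundary condition is understood in the viscosity sense, as for state constraints \cite{LL}. Let $0<\sigma\le\infty$. We say that a lower semicontinuous function $u:\Ob\to(-\infty,+\infty]$, finite in $\Omega$, has \emph{boundary slope at least $\sigma$} if
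\begin{equation}\label{bc}
\phi\in C^1(\R^N),\quad x\in\partial\Omega,\quad (u-\phi)(x)=\min_{\Ob}(u-\phi)
\quad\Longrightarrow\quad |D\phi(x)|\ge\sigma .
\end{equation}

\begin{theor}\label{main}
Let $F:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing. Assume that $u$ has boundary slope at least $\sigma$, that $u\in C^1(\Omega)$, and that $u$ is a $C^2$ solution of \eqref{ineq} in the open set $\{Du\ne0\}$. Let $U\in C^1(B_R)$ be a radial weak solution of \eqref{rad}. Then
\begin{equation}\label{maineq}
\big|\{x\in\Omega:\ |Du(x)|<k\}\big|\ \ge\ \big|\{x\in B_R:\ |DU(x)|<k\}\big|
\quad\hbox{for all }0<k\le\sigma .
\end{equation}
\end{theor}

Nothing is assumed on the regularity, convexity or topology of $\Omega$. Equality holds for every $k$ when $\Omega=B_r$ with $r<R$, $u=U$ and $\sigma=U'(r)$.

To our knowledge, \eqref{maineq} is new even for $p=2$ and $F(k)=\lambda+k^2$, where it is a statement about the first eigenfunction of the Laplacian. For $0<\beta\le\infty$, consider
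\begin{equation}\label{eig}
-\Delta_p\varphi=\lambda\varphi^{p-1},\quad\varphi>0\quad\hbox{in }\Omega,\qquad
|D\varphi|^{p-2}\partial_\nu\varphi+\beta\varphi^{p-1}=0\quad\hbox{on }\partial\Omega,
\end{equation}
where $\nu$ is the outward normal and $\beta=\infty$ stands for the Dirichlet condition.

\begin{theor}\label{eigen}
Let $\Omega$ be a bounded $C^2$ domain and let $(\lambda,\varphi)$ be the first eigenpair of \eqref{eig}. Let $B$ be the ball which has the same first eigenvalue for the same $\beta$, and let $\varphi_B$ be its first eigenfunction. Then
\[
\big|\{x\in\Omega:\ |D\varphi|<k\varphi\}\big|\ \ge\ \big|\{x\in B:\ |D\varphi_B|<k\varphi_B\}\big|
\quad\hbox{for all }0<k\le\beta^{1/(p-1)} .
\]
\end{theor}

For the largest value of $k$ this reduces to $|\Omega|\ge|B|$. That case is known: it is the Faber-Krahn inequality if $\beta=\infty$, and the inequality of Bossel and Daners \cite{Bo,Da,BD} if $\beta<\infty$. Since Theorem~\ref{main} is proved with contact sets, the area formula and the arithmetic-geometric mean inequality, Cabr\'e's question has a positive answer.

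Let us describe the proof for $p=2$. We touch $u$ by paraboloids, as in \cite{Ca1,Sa}; non-quadratic profiles, which we need for $p\neq2$, appear in \cite{IS}. The new point is to use all openings together. Let $M(\rho,s)$ be the measure of the set where the inf-convolution of $u$ with parameter $s$ has slope less than $\rho$. The classical ABP argument gives the leading term of $M$ as $s\to\infty$, while \eqref{maineq} concerns $s\to0$. We connect the two ends by a linear inequality of the form
\[
\partial_\rho M(\rho,s)\ \ge\ c\,\big(M(\rho,s+h)-M(\rho,s)\big).
\]
The positive numbers $c$ and $h$ depend on $(\rho,s)$, and they can be chosen so that nothing is lost on the radial solution. A maximum principle in the variables $(\rho,s)$ then concludes.

One may ask whether Talenti's comparison also survives beyond natural growth. We examine this on the model problem
\begin{equation}\label{dir}
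-\dv\left(\mathcal A(x)Dw\right)=|Dw|^q+1\quad\hbox{in }\Omega,\qquad w=0\quad\hbox{on }\partial\Omega,
\end{equation}
where $q>1$ and $\mathcal A(x)\ge I$ is symmetric. For $\mathcal A=I$ and $\Omega=B_R$, there is a solution $W_R\in C^2(\overline{B_R})$ as long as $R$ is less than a critical radius $R_q<\infty$ (see Section~4). If $q\le2$ and $|\Omega|=|B_R|$, the results quoted above give
\begin{equation}\label{tal}
w^*\le W_R\quad\hbox{in }B_R,
\end{equation}
where $w^*$ is the Schwarz symmetrization of $w$. In this class of operators, the exponent $2$ cannot be improved.

\begin{theor}\label{coef}
Let $q>2$, $0<R<R_q$ and $\Omega=B_R$. There are symmetric matrices $\mathcal A\ge I$ of class $C^1(\Ob)$ for which \eqref{dir} has a smooth solution with arbitrarily large maximum.
\end{theor}

For the Laplacian itself, a different exponent appears.

\begin{theor}\label{three}
Let $\mathcal A=I$.
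\begin{enumerate}[(i)]
\item If $q>3$ and $R<R_q$ is close enough to $R_q$, there are smooth uniformly convex domains $\Omega_\eps$, converging smoothly to $B_R$, such that $|\Omega_\eps|=|B_{R_\eps}|$ with $R_\eps<R$ and such that \eqref{dir} has a solution $w_\eps\in C^2(\overline{\Omega_\eps})$ with $\max w_\eps>\max W_{R_\eps}$.
\item If $2<q<3$ and $R_0<R_q$, then in every domain which is close enough to $B_{R_0}$ in the $C^3$ sense, \eqref{dir} has a solution $w\in C^2(\Ob)$ and \eqref{tal} holds.
\end{enumerate}
\end{theor}

The threshold comes from a factor $q(q-3)$, which also occurs in a slope inequality of Bucur and Laugesen \cite{BL}. We do not decide whether \eqref{tal} holds for the Laplacian in all domains when $2<q\le3$, and we do not classify the cases of equality in \eqref{maineq}.

The plan is the following. Section~2 contains the facts we need on radial solutions and contact sets, and states a matrix inequality which is proved in the Appendix. Theorems~\ref{main} and~\ref{eigen} are proved in Section~3, and Theorems~\ref{coef} and~\ref{three} in Section~4.

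\section{Preliminaries on Radial Solutions and Contact Sets}

In Sections 2 and 3 the assumptions of Theorem~\ref{main} are in force. We write $\omega=|B_1|$ and $p'=p/(p-1)$. It is convenient to measure slopes through the flux, so we set
\[
V=|Du|^{p-2}Du,\qquad G(\rho)=F\big(\rho^{1/(p-1)}\big),\qquad \bar\rho=\sigma^{p-1},\qquad g=|U'|^{p-2}U' .
\]

\begin{lem}\label{radial}
The function $g$ belongs to $C^1([0,R))$, $g(0)=0$, and for $0<r<R$
\begin{equation}\label{ode}
g'+(N-1)\frac gr=G(g),\qquad g'\ge\frac{G(g)}N\ge\frac gr\ge\frac{G(0)}N .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{rad}, $r^{N-1}g(r)=\int_0^rF(|U'(t)|)\,t^{N-1}dt$. This gives the regularity, the equation, the last inequality, and $g'(0)=G(0)/N>0$. As long as $g$ is nondecreasing on $[0,r]$, the same formula gives $g/r\le G(g)/N$, and hence $g'(r)\ge G(g)/N>0$. So $g'$ has no first zero.
\end{proof}

For $s>0$ and $z\in\R^N$, let $c_s(z)=|z|^{p'}/(p's^{p'-1})$. By a \emph{minimizer for $(y,s)$} we mean a point where the inf-convolution
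\[
u_s(y)=\min_{x\in\Ob}\big\{u(x)+c_s(y-x)\big\},\qquad y\in\R^N,
\]
is attained. Since $u$ is lower semicontinuous, limits of minimizers for $(y_j,s_j)\to(y,s)$ are minimizers for $(y,s)$. We define
\[
\varrho(y,s)=\frac1s\max\big\{|y-x|:\ x\hbox{ is a minimizer for }(y,s)\big\},
\]
which is therefore upper semicontinuous, and the contact set
\[
\Gamma_s=\big\{x\in\Omega:\ x\hbox{ is a minimizer for }(x+sV(x),s)\big\}.
\]
At points where $Du\ne0$, we also set
\[
e=\frac{Du}{|Du|},\qquad P=|Du|^{p-2}\big(I+(p-2)e\otimes e\big),\qquad A=P^{1/2}D^2u\,P^{1/2}.
\]
The matrix $A$ is symmetric and $DV=P\,D^2u=P^{1/2}AP^{-1/2}$. Hence
\begin{equation}\label{trace}
\tr A=\Delta_pu\le G(|V|),\qquad J_s:=\det(I+sDV)=\det(I+sA).
\end{equation}

\begin{lem}\label{contact}
Let $0<s<\tau$.
\begin{enumerate}[(i)]
\item If $\varrho(y,s)<\bar\rho$, every minimizer $x$ for $(y,s)$ lies in $\Gamma_s$, and $y=x+sV(x)$.
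\item We have $s\varrho(y,s)\le\tau\varrho(y,\tau)$ for all $y$.
\item We have $\Gamma_\tau\subset\Gamma_s$, and $I+sA\ge0$ on $\Gamma_s\cap\{V\ne0\}$.
\item For almost every $y$ there is only one minimizer $x(y,s)$. For every Borel function $\eta\ge0$,
\begin{equation}\label{area}
\int_{\{0<\varrho(\cdot,s)<\bar\rho\}}\eta(x(y,s))\,dy=\int_{\Gamma_s\cap\{0<|V|<\bar\rho\}}\eta\,J_s\,dx .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\phi=-c_s(y-\cdot)$ and $z=(y-x)/s$. Then $D\phi(x)=|z|^{p'-2}z$ has norm less than $\sigma$, so $x\in\Omega$ by \eqref{bc}. Thus $Du(x)=|z|^{p'-2}z$, that is, $V(x)=z$.

(ii) Let $x$ and $x'$ be minimizers for $(y,s)$ and $(y,\tau)$. Adding the two minimality inequalities, we get $(s^{1-p'}-\tau^{1-p'})(|y-x|^{p'}-|y-x'|^{p'})\le0$.

(iii) Let $x\in\Gamma_\tau$ and $v=V(x)$. By convexity, for every $x'$,
\[
c_\tau(x+\tau v-x')\le c_s(x+sv-x')+c_{\tau-s}((\tau-s)v),
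\]
with equality for $x'=x$. Hence $x\in\Gamma_s$. If $x\in\Gamma_s$ and $v\ne0$, then $D^2c_s(sv)=s^{-1}P^{-1}$, and the second order condition at the minimum is $D^2u+s^{-1}P^{-1}\ge0$.

(iv) The function $u_s$ is locally Lipschitz. Where it is differentiable, every minimizer satisfies $Dc_s(y-x)=Du_s(y)$, and this determines $x$. Consider the $C^1$ map $x\mapsto x+sV(x)$ on $\Gamma_s\cap\{0<|V|<\bar\rho\}$. By (i), almost every $y$ has one preimage if $0<\varrho(y,s)<\bar\rho$, and none otherwise. So \eqref{area} is the area formula.
\end{proof}

The quantity that we will estimate is
\[
M(\rho,s)=\big|\{y\in\R^N:\ \varrho(y,s)<\rho\}\big|,\qquad 0<\rho<\bar\rho,\quad s>0 .
\]

\begin{lem}\label{bounds}
The function $M$ is lower semicontinuous and nondecreasing in $\rho$, and
\begin{equation}\label{twosided}
\omega\,(s\rho)^N\le M(\rho,s)\le\Big(1+\frac{sG(\rho)}N\Big)^N\big|\{x\in\Omega:\ |V|<\rho\}\big| .
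\end{equation}
\end{lem}

\begin{proof}
Semicontinuity follows from that of $\varrho$ by Fatou's lemma. Let $x_0$ be a minimum point of $u$ on $\Ob$. Every minimizer $x$ for $(y,s)$ satisfies $|y-x|\le|y-x_0|$, which gives the lower bound.

By Lemma~\ref{contact}(i), $\{\varrho(\cdot,s)=0\}\subset\{x\in\Omega:V=0\}$. On $\Gamma_s\cap\{0<|V|<\rho\}$, the arithmetic-geometric mean inequality and \eqref{trace} give $J_s\le(1+sG(\rho)/N)^N$. The upper bound now follows from \eqref{area}.
\end{proof}

The next statement takes the place of the inequality $\det A\le(\tr A/N)^N$ in the classical method. It is an equality for the matrix with eigenvalue $\alpha$ in the direction $e$ and eigenvalue $\gamma$ on $e^\perp$, which is the form that $A$ has for a radial function. Its proof is given in the Appendix.

\begin{propo}[\textbf{Matrix inequality}]\label{matrix}
Let $s>0$ and $\alpha>\gamma>0$. There exists $h>0$ such that, for every unit vector $e$ and every symmetric matrix $A$ with $I+sA>0$ and $\tr A\le\alpha+(N-1)\gamma$,
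\begin{equation}\label{mat}
\int_{\{\tau\in(s,s+h):\ I+\tau A>0\}}\det(I+\tau A)\,\big(e\cdot A(I+\tau A)^{-1}e\big)_+\,d\tau\ \le\ K\det(I+sA),
\end{equation}
where
\begin{equation}\label{K}
K=\frac{\alpha}{1+s\alpha}\int_0^h\Big(1+\frac{t\gamma}{1+s\gamma}\Big)^{N-1}dt .
\end{equation}
\end{propo}

\section{The Gradient Comparison}

\subsection{An inequality between two inf-convolutions}

\begin{propo}\label{growth}
Let $s>0$, $0<b<\bar\rho$ and $\alpha>\gamma>0$, with $G(b)\le\alpha+(N-1)\gamma$. Let $h$ and $K$ be given by Proposition~\ref{matrix}. Then, for $0<a<b$,
\begin{equation}\label{gr}
\int_a^b\big(M(\rho,s+h)-M(\rho,s)\big)\,d\rho\ \le\ bK\big(M(b,s)-M(a,s)\big).
\end{equation}
\end{propo}

\begin{proof}
\emph{Step 1: the derivative of $\varrho$.} We call $(y,\tau)$ regular if $0<\varrho(y,\tau)<\bar\rho$, the minimizer $x$ is unique, and $J_\tau(x)>0$. For parameters near a regular point, all minimizers are close to $x$ and solve the equation $x+\tau V(x)=y$. By the implicit function theorem, the regular points form an open set, on which the minimizer is $C^1$ and $(I+\tau DV)\,\partial_\tau x=-V$. There $\varrho=|V(x)|$. Since $e$ is an eigenvector of $P$, we obtain
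\begin{equation}\label{deriv}
\partial_\tau\varrho=-\varrho\;e\cdot DV(I+\tau DV)^{-1}e=-\varrho\;e\cdot A(I+\tau A)^{-1}e .
\end{equation}
Apply \eqref{area} to the indicator function of $\{J_\tau=0\}$, for each $\tau$. It shows that almost every $(y,\tau)$ with $0<\varrho<\bar\rho$ is regular.

\emph{Step 2: the jumps of $\varrho$ have a good sign.} Let $\chi\in C_c((a,b))$ with $0\le\chi\le1$, and let $\psi(\rho)=\int_\rho^\infty\chi$. Fix $y$ and put $d(\tau)=\tau\varrho(y,\tau)$. By Lemma~\ref{contact}(ii), $d$ is nondecreasing. As $\psi$ is nonincreasing and $1$-Lipschitz, for $s\le\tau<\tau'\le s+h$ we have
\[
\psi\Big(\frac{d(\tau')}{\tau'}\Big)\le\psi\Big(\frac{d(\tau)}{\tau'}\Big)\le\psi\Big(\frac{d(\tau)}{\tau}\Big)+\frac{d(s+h)}{s^2}\,(\tau'-\tau).
\]
So $\tau\mapsto\psi(\varrho(y,\tau))$ is the sum of a linear function and a nonincreasing one. Its increment is therefore at most the integral of its almost everywhere derivative:
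\begin{equation}\label{oned}
\psi(\varrho(y,s+h))-\psi(\varrho(y,s))\le-\int_s^{s+h}\chi(\varrho)\,\partial_\tau\varrho\,d\tau .
\end{equation}

\emph{Step 3: integration.} By Fubini's theorem, $\int\psi(\varrho(y,\tau))\,dy=\int\chi(\rho)M(\rho,\tau)\,d\rho$. We replace the integrand on the right of \eqref{oned} by its positive part, integrate in $y$, and use \eqref{deriv} and \eqref{area}. This gives
\begin{multline*}
\int\chi(\rho)\big(M(\rho,s+h)-M(\rho,s)\big)\,d\rho\\
\le\int_s^{s+h}\!\!\int_{\Gamma_\tau\cap\{a<|V|<b,\ J_\tau>0\}}|V|\,J_\tau\,\big(e\cdot A(I+\tau A)^{-1}e\big)_+\,dx\,d\tau .
\end{multline*}
On the domain of integration, Lemma~\ref{contact}(iii) gives $x\in\Gamma_s$ and $I+\tau A>0$, hence also $I+sA>0$. Moreover $\tr A\le G(b)$ by \eqref{trace}. We integrate first in $\tau$ and apply \eqref{mat}. The right-hand side is at most
\[
bK\int_{\Gamma_s\cap\{a<|V|<b\}}J_s\,dx\ \le\ bK\big(M(b,s)-M(a,s)\big),
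\]
by \eqref{area} again. It remains to let $\chi$ increase to $1$ on $(a,b)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $r_0\in(0,R)$ such that $\rho_0:=g(r_0)<\bar\rho$. Let $r(\rho)$ be the inverse function of $g$ and set
\[
Z(\rho,s)=\omega\,\big(r(\rho)+s\rho\big)^N,\qquad 0<\rho\le\rho_0,\quad s>0 .
\]
We claim that $M\ge Z$. Fix $\theta\in(0,1)$, $\eps>0$ and $s_0>0$. It suffices to show that
\[
E(\rho,s):=M(\rho,s)-\theta Z(\rho,s)+\eps(1+\rho)>0\quad\hbox{on }(0,\rho_0]\times[s_0,\infty).
\]

By \eqref{ode}, $r(\rho)\le C\rho$ with $C=N/G(0)$. Together with \eqref{twosided}, this gives $M/Z\ge(s/(s+C))^N$. So there is $S$ such that $E>0$ for $s\ge S$ and all $\rho$. For $s\le S$, we have $E>0$ when $\rho$ is small, since $Z\to0$ uniformly. As $E$ is lower semicontinuous, the set $\{E\le0\}$ is compact.

Suppose that this set is not empty, and let $(b,s)$ be one of its points with $b$ minimal. Then $E(b,s)\le0$, while $E(\rho,\cdot)>0$ on $[s_0,\infty)$ for all $\rho<b$. Write $r=r(b)$, put $\gamma=b/r$, and take any $\alpha>g'(r)$. By \eqref{ode}, we have $\alpha>\gamma$ and $G(b)\le\alpha+(N-1)\gamma$, so Proposition~\ref{growth} applies. For $a<\rho<b$, the signs of $E$ and the monotonicity of $M$ give
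\begin{align*}
M(\rho,s+h)-M(\rho,s)&\ge M(\rho,s+h)-M(b,s)\ge\theta\big(Z(\rho,s+h)-Z(b,s)\big),\\
M(b,s)-M(a,s)&\le\theta\big(Z(b,s)-Z(a,s)\big)-\eps(b-a).
\end{align*}
We insert these bounds in \eqref{gr}, divide by $b-a$, and let $a\uparrow b$. We get
\begin{equation}\label{limit}
\theta\,\frac{Z(b,s+h)-Z(b,s)}{bK}\le\theta\,\partial_\rho Z(b,s)-\eps .
\end{equation}
Since $\gamma/(1+s\gamma)=b/(r+sb)$, formula \eqref{K} gives
\[
Z(b,s+h)-Z(b,s)=N\omega b\int_0^h(r+sb+tb)^{N-1}dt=bK\,N\omega(r+sb)^{N-1}\Big(\frac1\alpha+s\Big).
\]
On the other hand, $\partial_\rho Z(b,s)=N\omega(r+sb)^{N-1}\big(1/g'(r)+s\big)$. Thus \eqref{limit} becomes
\[
\eps\le\theta N\omega(r+sb)^{N-1}\Big(\frac1{g'(r)}-\frac1\alpha\Big),
\]
which is false for $\alpha$ close to $g'(r)$. The claim is proved.

By the claim and \eqref{twosided},
\[
\omega r_0^N\le M(\rho_0,s)\le\Big(1+\frac{sG(\rho_0)}N\Big)^N\big|\{|V|<\rho_0\}\big|\quad\hbox{for all }s>0.
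\]
Letting $s\to0$, we obtain $|\{|Du|<U'(r_0)\}|\ge|B_{r_0}|$. Since $U'$ is increasing, \eqref{maineq} follows by taking the supremum over all $r_0<R$ with $U'(r_0)<k$. \qed

\subsection{Proof of Theorem \ref{eigen}}

We first give two cases in which \eqref{bc} holds.
\begin{enumerate}[(a)]
\item If $u\to+\infty$ at $\partial\Omega$, no minimum is attained on the boundary, and \eqref{bc} holds with $\sigma=\infty$.
\item Suppose that $\Omega$ is $C^1$, $u\in C^1(\Ob)$, and that $\partial_\nu u\ge0$ and $|Du|\ge\sigma$ on $\partial\Omega$. At a boundary minimum of $u-\phi$ we have $D\phi=Du+t\nu$ with $t\ge0$. So $|D\phi|\ge|Du|\ge\sigma$.
\end{enumerate}

The first eigenfunction belongs to $C^1(\Ob)$, is smooth where $D\varphi\ne0$, and is positive on $\Ob$ if $\beta<\infty$. It is unique up to a factor, hence radial in a ball; see \cite{Li,Le,BD}. The functions $u=-\log\varphi$ and $U=-\log\varphi_B$ solve $\Delta_pu=F(|Du|)$ with $F(k)=\lambda+(p-1)k^p$. If $\beta=\infty$, we are in case (a). If $\beta<\infty$, then $V\cdot\nu=\beta$ on $\partial\Omega$, and we are in case (b) with $\sigma=\beta^{1/(p-1)}$. Theorem~\ref{main} gives the result. \qed

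\begin{rem}
Let $\Omega$ be $C^1$ and let $w\in C^2(\Ob)$ solve \eqref{dir} with $\mathcal A=I$, $|\Omega|=|B_R|$ and $R<R_q$. Then $w\ge0$, and case (b) applies to $u=-w$. Hence, for every $q>1$,
\[
\big|\{|Dw|<k\}\big|\ge\big|\{|DW_R|<k\}\big|\quad\hbox{for }0<k\le\min_{\partial\Omega}|Dw| .
\]
This holds in particular in the domains of Theorem~\ref{three}(i), where \eqref{tal} fails.
\end{rem}

\section{Talenti's Comparison beyond Natural Growth}

In this section $p=2$ and $F(k)=1+k^q$. Let $U$ be the maximal radial solution of \eqref{rad} with $U(0)=0$, and let $g=U'$. By \eqref{ode}, $g'\ge(1+g^q)/N$. So $U$ is uniformly convex, and $g$ blows up at a finite radius $R_q$. For $R<R_q$ we have $W_R=U(R)-U$.

\subsection{Proof of Theorem \ref{coef}}

We first build a function whose level sets carry a bounded flux, but whose gradient is large in $L^q$. Write $x=r\vartheta$ with $\vartheta\in S^{N-1}$, and let $T$ be large. The constants $c,C>0$ below do not depend on $T$. We choose three smooth functions:
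\begin{itemize}
\item $\eta(r)\in[0,1]$, compactly supported in $(R/4,R/2)$, equal to $1$ on some interval, and independent of $T$;
\item $\chi(\vartheta)\in[0,1]$, equal to $1$ on a set of measure $1/T$, with $\int_{S^{N-1}}\chi\le2/T$;
\item $\psi$, $1$-periodic, with $-1/2\le\psi'\le T$ and $\psi'=T$ on an interval of length $1/(4T)$.
\end{itemize}
Let $\ell(x)=r+\delta\,\eta(r)\chi(\vartheta)\psi(r/\delta)$. If $\delta$ is small enough, depending on $T$, then $1/4\le\partial_r\ell\le2+T\chi$, the tangential gradient of $\ell$ has norm at most $1$, and $\partial_r\ell\ge T$ on a subset of $B_{R/2}\setminus B_{R/4}$ of measure at least $cT^{-2}$. Thus $(\ell,\vartheta)$ are coordinates on $B_R\setminus\{0\}$, and
\[
\int_{\{\ell=t\}}|D\ell|=\int_{S^{N-1}}\frac{|D\ell|^2}{\partial_r\ell}\,r^{N-1}d\vartheta\le Ct^{N-1},\qquad
\int_{B_{R/2}\setminus B_{R/4}}|D\ell|^q\ge c\,T^{q-2}.
\]

We look for $u=f(\ell)$, with $f$ smooth and $f'>0$ on $(0,R]$, such that
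\begin{equation}\label{flux}
\Phi(t):=\int_{\{\ell<t\}}\big(1+|Du|^q\big)\,dx>\int_{\{\ell=t\}}|Du|\quad\hbox{for }0<t\le R .
\end{equation}
On $[0,R/2]$ we take $f(t)=\kappa t^2/2$. Since $\{\ell<t\}\supset B_{t/2}$, \eqref{flux} holds there for a small $\kappa>0$ independent of $T$. Then $m:=\Phi(R/2)/|\partial B_R|\ge c\,T^{q-2}$. For $T$ large, we can extend $f$ so that $0<f'<m$ on $[R/2,R]$ and $f'\ge m/2$ on $[3R/4,R]$. As $\ell=r$ outside $B_{R/2}$, \eqref{flux} holds for all $t$. Moreover $f(R)\ge mR/8$.

Next we choose the coefficients. Let $\Lambda(t)>1$ be the quotient of the two sides of \eqref{flux}, and let
\[
H=1+|Du|^q-\dv\big(\Lambda(\ell)Du\big).
\]
The integral of $H$ over each set $\{\ell<t\}$ is zero. Hence $H=0$ when $r$ is outside the support of $\eta$, where everything is radial. If we write $dx=j\,dt\,d\vartheta$ in the coordinates $(t,\vartheta)=(\ell,\vartheta)$, we also get $\int_{S^{N-1}}Hj\,d\vartheta=0$ for each $t$. Let $\Psi(t,\cdot)$ be the solution of $\Delta_\vartheta\Psi=Hj$ with mean zero, and let $X$ be the vector field with components $(0,j^{-1}\nabla_\vartheta\Psi)$ in these coordinates. Then $X$ is smooth, vanishes near the origin, and satisfies $X\cdot Du=0$ and $\dv X=H$. Set
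\[
\mathcal A=\Lambda(\ell)\,I+\frac{X\otimes Du+Du\otimes X}{|Du|^2}+\frac{X\otimes X}{(\Lambda(\ell)-1)|Du|^2}.
\]
Near the origin $\mathcal A=(c_1+c_2r^q)I$ with constants $c_1,c_2$, so $\mathcal A\in C^1(\overline{B_R})$. With $e=Du/|Du|$, we have for all $z\in\R^N$
\[
z\cdot(\mathcal A-I)z\ge\Big(\sqrt{\Lambda-1}\;e\cdot z+\frac{X\cdot z}{\sqrt{\Lambda-1}\,|Du|}\Big)^2\ge0 .
\]
Finally $\mathcal A\,Du=\Lambda Du+X$, so that $\dv(\mathcal A\,Du)=1+|Du|^q$. Therefore $w=f(R)-u$ solves \eqref{dir}, and $\max w=f(R)\ge c\,T^{q-2}$. \qed

\subsection{Proof of Theorem \ref{three}(i)}

Put $n=N-1$ and
\[
Lf=f'+\Big(\frac nr-qg^{q-1}\Big)f=\frac{(\mu f)'}\mu,\qquad\mu(r)=r^n\exp\Big(-\int_0^rqg^{q-1}\Big).
\]
Differentiating $g'+ng/r=1+g^q$, we get $Lg'=ng/r^2$.

\emph{Step 1: a curve of solutions.} Let $R<R'<R_q$, and let $Y(\vartheta)$ be a spherical harmonic of degree $2$ such that $Y^2$ has mean $1$. Then $|\nabla_\vartheta Y|^2$ has mean $2N$. Since $q>3$, the map $u\mapsto\Delta u-|Du|^q$ is of class $C^2$ from $C^{2,1/2}(\overline{B_{R'}})$ to $C^{0,1/2}(\overline{B_{R'}})$. Its derivative at $U$ is $\Delta-qg^{q-1}\partial_r$, for which the Dirichlet problem is uniquely solvable.

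By the implicit function theorem, for small $\eps$ we can solve $\Delta u=1+|Du|^q$ in $B_{R'}$ with boundary value $U(R')+\eps\,a_0Y$, where $a_0>0$ is fixed below. By uniqueness the solution is even. After subtracting its value at the origin, we obtain uniformly convex solutions
\[
u_\eps=U+\eps v+\eps^2z+o(\eps^2)\quad\hbox{in }C^2(\overline{B_{R'}}),\qquad\min u_\eps=u_\eps(0)=0 .
\]

By separation of variables, $v=a(r)Y$, where $La'=2Na/r^2$, $a=O(r^2)$ and $a'=O(r)$. If $a$ vanished at some $r>0$, the maximum principle would give $v=0$ in $B_r$, and then $a\equiv0$. So $a>0$. By uniqueness, different values of $R'$ give proportional functions $a$. We choose $a_0$ so that $a$ is a fixed function on $(0,R_q)$. Writing $a=g\xi$, we find
\begin{equation}\label{xi}
L(g\xi')=-g'\xi'+(N+1)\frac{g\xi}{r^2},\qquad\hbox{that is,}\qquad(\mu g^2\xi')'=(N+1)\frac{\mu g^2\xi}{r^2}.
\end{equation}
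The spherical mean $\bar z$ of $z$ satisfies $\bar z(0)=\bar z'(0)=0$ and
\begin{equation}\label{z}
L\bar z'=\frac q2\,g^{q-2}\Big((q-1)(g'\xi+g\xi')^2+2N\frac{g^2\xi^2}{r^2}\Big).
\end{equation}
So $\bar z$ is also a fixed function on $(0,R_q)$.

\emph{Step 2: the domains.} Let $\Omega_\eps=\{u_\eps<U(R)\}$ and $w_\eps=U(R)-u_\eps$. Then $w_\eps$ solves \eqref{dir} in $\Omega_\eps$, and $\max w_\eps=U(R)$. The domains are uniformly convex. By interior regularity away from the origin, they are smooth and converge smoothly to $B_R$. Their boundaries are the graphs $r=R+\eps r_1+\eps^2r_2+o(\eps^2)$, where
\[
r_1=-\xi Y,\qquad g\,r_2=-z-r_1\partial_rv-\tfrac12g'r_1^2,
\]
all functions being taken at $r=R$. Since $r_1$ has mean zero, the coefficient of $\eps^2$ in $R_\eps$ is the mean of $r_2+nr_1^2/(2R)$. This gives
\begin{equation}\label{Reps}
R_\eps=R-\eps^2\,\frac{y(R)}{g(R)}+o(\eps^2),\qquad y:=\bar z-\tfrac12(1+g^q)\xi^2-g\xi\xi' .
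\end{equation}
As $\max W_{R_\eps}=U(R_\eps)$, it is enough to prove that $y(r)\to+\infty$ as $r\uparrow R_q$.

\emph{Step 3: an equation for $y$.} Let $Q=\frac12g'\xi^2+g\xi\xi'$ and $\zeta=\bar z'-qg^{q-1}Q$. Using \eqref{xi} to eliminate $\xi''$, we obtain
\begin{equation}\label{y}
y'=\zeta-g\xi'^2-(N+1)\frac{g\xi^2}{r^2},\qquad
LQ=g\xi'^2+\Big(\frac n2+N+1\Big)\frac{g\xi^2}{r^2}.
\end{equation}
We have $L(qg^{q-1}Q)=q(q-1)g^{q-2}g'Q+qg^{q-1}LQ$. When this is subtracted from \eqref{z}, the terms containing $g'$ cancel, and we are left with
\begin{equation}\label{zeta}
(\mu\zeta)'=\frac q2\,\mu g^q\Big((q-3)\,\xi'^2-(N+1)\frac{\xi^2}{r^2}\Big).
\end{equation}

\emph{Step 4: behavior as $r\uparrow R_q$.} We have $g'/g^q\to1$. So $g^m$ is integrable near $R_q$ if and only if $m<q-1$. The derivative of $\log(\mu g^q)$ is $q/g-(q-1)n/r$, which is bounded near $R_q$. Hence $\mu g^q$ tends to a limit $\mu_0\in(0,\infty)$, and $\mu g^2/r^2$ is bounded on $(0,R_q)$.

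The function $\mu g^2\xi'$ vanishes at $0$ and is increasing by \eqref{xi}. Thus $\xi$ is increasing, and \eqref{xi} gives $\xi'\le Cg^{q-2}\xi$ near $R_q$. It follows that $\xi$ is bounded, and then that $\mu g^2\xi'$ has a finite positive limit. In other words,
\[
\xi'/g^{q-2}\to\xi_0\in(0,\infty).
\]
Since $q>3$, we have $g^{q-3}\to\infty$. L'H\^opital's rule and \eqref{zeta} give $\mu\zeta/g^{q-3}\to q\mu_0\xi_0^2/2$, that is, $\zeta/g^{2q-3}\to q\xi_0^2/2$. By \eqref{y},
\[
y'/g^{2q-3}\to\Big(\frac q2-1\Big)\xi_0^2>0 .
\]
Since $2q-3>q-1$, we conclude that $y\to+\infty$. \qed

\subsection{Proof of Theorem \ref{three}(ii)}

Let $\delta>0$. If $\Omega$ is close enough to $B_{R_0}$, then it is convex and $|\Omega|=|B_R|$ with $R<R_q$. After mapping $\Omega$ onto $B_{R_0}$, the implicit function theorem gives a solution $w$ which is close to $W_{R_0}$ in $C^2$. So $u=\max w-w$ is uniformly convex, and its minimum point $x_0$ is close to $0$. We may assume that $|D^2u(x)-D^2U(x-x_0)|\le\delta$ in $\Omega$. Integrating from $x_0$, we get
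\[
|Du(x)-DU(x-x_0)|\le\delta|x-x_0|,\qquad|u(x)-U(x-x_0)|\le\delta|x-x_0|^2 .
\]
As $g(r)/r$ and $g'(r)$ stay between two positive constants, it follows that $|Du|=(1+O(\delta))\,g(U^{-1}(t))$ on $\{u=t\}$, uniformly in $t>0$.

Let $m(t)=|\{u<t\}|$, let $\Pi(t)$ be the area of $\{u=t\}$, and let $\Phi(t)=\int_{\{u=t\}}|Du|$. The function $X=|Du|\,\Pi/\Phi$ has mean $1$ on $\{u=t\}$, and $X=1+O(\delta)$. The second derivative of $X^{q-1}-X^{-1}$ at $X=1$ is $q(q-3)<0$. So for small $\delta$ we have $X^{q-1}-X^{-1}\le q(X-1)$. Integrating over the level set and using the coarea formula, we find
\[
\int_{\{u=t\}}|Du|^{q-1}\le\Big(\frac\Phi\Pi\Big)^q\int_{\{u=t\}}\frac1{|Du|}=\Big(\frac\Phi\Pi\Big)^qm'(t).
\]

From here on we follow Talenti's argument. Since $\Phi(t)=\int_{\{u<t\}}(1+|Du|^q)$, we have $\Phi'\le\big(1+(\Phi/\Pi)^q\big)m'$. Define $t(r)$ by $m(t(r))=|B_r|$, and put $\tilde g(r)=\Phi(t(r))/|\partial B_r|$. The isoperimetric inequality $\Pi\ge|\partial B_r|$ gives
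\[
(r^{N-1}\tilde g)'\le r^{N-1}(1+\tilde g^q),\qquad\tilde g(0+)=0 .
\]
By Gronwall's lemma, $\tilde g\le g$. The Cauchy-Schwarz inequality gives $\Pi^2\le\Phi\,m'$, whence $t'(r)=|\partial B_r|/m'\le\tilde g\le g$. Therefore $w^*(r)=t(R)-t(r)\le U(R)-U(r)=W_R(r)$. \qed

\section*{Appendix: The Matrix Inequality}

\subsection*{A: A Convexity Property}

\noindent\textbf{Lemma A.} {\itshape Let $\Theta(z)=\int_0^1(1+tz)_+^{N-1}dt$. Then $1/\Theta$ is convex and of class $C^1$ on $\R$.}

\begin{proof}
Put $v=1+z$ and $S(v)=1+v+\dots+v^{N-1}$. Then $1/\Theta=N(1-v)$ for $v\le0$, and $1/\Theta=N/S(v)$ for $v\ge0$. The values and the first derivatives agree at $v=0$. So it is enough to show that the polynomial $2S'^2-SS''$ has nonnegative coefficients.

Its coefficient of $v^{m-2}$ is
\[
\sum\Big(2ij-\frac{i(i-1)+j(j-1)}2\Big)=3\sum\Big(ij-\frac{m(m-1)}6\Big),
\]
where the sums run over $i+j=m$ with $0\le i,j\le N-1$. The mean of $i(m-i)$ over $0\le i\le m$ is exactly $m(m-1)/6$. The restriction $i,j\le N-1$ removes only the smallest values of $i(m-i)$, and so it cannot lower this mean.
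\end{proof}

\subsection*{B: Proof of Proposition \ref{matrix}}

The function $f(a)=a/(1-sa)$ is increasing and convex on $(-\infty,1/s)$. Put
\[
a_*=\frac\alpha{1+s\alpha},\qquad k_*=\frac\gamma{1+s\gamma},\qquad m=\frac{(N-1)f'(k_*)}{a_*f'(a_*)} .
\]
Then $f(a_*)=\alpha$, $f(k_*)=\gamma$ and $0<k_*<a_*$. Hence $0<mk_*<N-1$. The function $z\Theta'(z)/\Theta(z)$ is continuous on $[0,\infty)$, vanishes at $0$, and tends to $N-1$ at infinity. So we can choose $h>0$ such that $h\Theta'(hk_*)/\Theta(hk_*)=m$. By Lemma~A, the function $k\mapsto1/\Theta(hk)$ lies above its tangent at $k_*$, which means that
\begin{equation}\label{tangent}\tag{B.1}
\big(1-m(k-k_*)\big)\,\Theta(hk)\le\Theta(hk_*)\quad\hbox{for all }k\in\R .
\end{equation}
Note that $K=a_*h\,\Theta(hk_*)$.

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $A$, and let $e_1,\dots,e_N$ be the components of $e$ in a corresponding orthonormal basis. Put $a_i=\lambda_i/(1+s\lambda_i)$. Then $\lambda_i=f(a_i)$ and $1+(s+t)\lambda_i=(1+s\lambda_i)(1+ta_i)$. Let $k_i$ be the mean of the $N-1$ numbers $a_j$, $j\ne i$. If $\tau=s+t$ and $I+\tau A>0$, all the factors $1+ta_j$ are positive, and
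\[
\frac{\det(I+\tau A)}{\det(I+sA)}\;e\cdot A(I+\tau A)^{-1}e=\sum_ie_i^2\,a_i\prod_{j\ne i}(1+ta_j)
\le\sum_ie_i^2\,(a_i)_+(1+tk_i)_+^{N-1}
\]
by the arithmetic-geometric mean inequality. Thus the left-hand side of \eqref{mat} is at most
\[
\det(I+sA)\sum_ie_i^2\,(a_i)_+\,h\,\Theta(hk_i).
\]
Since $\sum_ie_i^2=1$, it remains to show that $a_i\Theta(hk_i)\le a_*\Theta(hk_*)$ for each $i$.

The assumption on the trace reads $\sum_jf(a_j)\le f(a_*)+(N-1)f(k_*)$. We bound $f(a_i)$ from below by the tangent to $f$ at $a_*$, and each $f(a_j)$, $j\ne i$, by the tangent at $k_*$. This gives
\[
f'(a_*)(a_i-a_*)+(N-1)f'(k_*)(k_i-k_*)\le0,
\]
that is, $a_i\le a_*\big(1-m(k_i-k_*)\big)$. Multiplying by $\Theta(hk_i)>0$ and using \eqref{tangent}, we obtain the required inequality. \qed

\begin{thebibliography}{99}

\bibitem{ALT} A. Alvino, P.-L. Lions and G. Trombetti, Comparison results for elliptic and parabolic equations via Schwarz symmetrization, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 37--65.

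\bibitem{Bo} M.-H. Bossel, Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh-Faber-Krahn et de l'in\'egalit\'e de Cheeger, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 302 (1986), 47--50.

\bibitem{BD} D. Bucur and D. Daners, An alternative approach to the Faber-Krahn inequality for Robin problems, \emph{Calc. Var. Partial Differential Equations} 37 (2010), 75--86.

\bibitem{BL} D. Bucur and R. S. Laugesen, Elliptic rearrangement for Poisson equations with mean-zero data, arXiv:2610.29783.

\bibitem{Ca1} X. Cabr\'e, Nondivergent elliptic equations on manifolds with nonnegative curvature, \emph{Comm. Pure Appl. Math.} 50 (1997), 623--665.

\bibitem{Ca2} X. Cabr\'e, Isoperimetric, Sobolev, and eigenvalue inequalities via the Alexandroff-Bakelman-Pucci method: a survey, \emph{Chin. Ann. Math. Ser. B} 38 (2017), 201--214; arXiv:1507.04563.

\bibitem{Da} D. Daners, A Faber-Krahn inequality for Robin problems in any space dimension, \emph{Math. Ann.} 335 (2006), 767--785.

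\bibitem{FGMP} V. Ferone, E. Giarrusso, B. Messano and M. R. Posteraro, Estimates for blow-up solutions to nonlinear elliptic equations with $p$-growth in the gradient, \emph{Z. Anal. Anwend.} 29 (2010), 219--234.

\bibitem{FM} V. Ferone and B. Messano, Comparison and existence results for classes of nonlinear elliptic equations with general growth in the gradient, \emph{Adv. Nonlinear Stud.} 7 (2007), 31--46.

\bibitem{HR} F. Hamel and E. Russ, Comparison results for semilinear elliptic equations using a new symmetrization method, arXiv:1401.1726.

\bibitem{IS} C. Imbert and L. Silvestre, Estimates on elliptic equations that hold only where the gradient is large, \emph{J. Eur. Math. Soc.} 18 (2016), 1321--1338.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints I, \emph{Math. Ann.} 283 (1989), 583--630.

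\bibitem{Le} A. L\^e, Eigenvalue problems for the $p$-Laplacian, \emph{Nonlinear Anal.} 64 (2006), 1057--1099.

\bibitem{Li} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.

\bibitem{Sa} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} 32 (2007), 557--578.

\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 3 (1976), 697--718.

\end{thebibliography}
\end{document}
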